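# The sharp threshold for global well-posedness of the nonlinear Schrödinger equation with Neumann or Robin boundary data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the mass-subcritical nonlinear Schrödinger equation on a half-space, with initial data in $H^s$ and Neumann or Robin data in the natural space $B^s$ of Himonas and Mantzavinos. The Cauchy problem for these equations is globally well-posed in $L^2$. We show that the focusing boundary value problem has a different threshold, exactly one derivative above the scaling exponent $s_c$. For $0\le s<s_c+1$, boundary data in $B^s$ can drive the solution from rest to infinite mass in finite time. For $\max(0,s_c+1)\le s\le1$, the problem is globally well-posed, provided $p\le 1+6/(d+2)$; this proviso is automatic for $d\ge4$. In particular, global well-posedness in $L^2$ holds if and only if $p\le1+4/(d+2)$, and the threshold for the cubic equation on the half-line is $s=1/2$.

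## 1. Introduction

Let $d\ge1$ and $\Omega=\{(x',x_d)\in\mathbb R^{d-1}\times\mathbb R:x_d>0\}$. We consider

$$
iu_t+\Delta u+\kappa|u|^{p-1}u=0\ \text{ in }\Omega,\qquad u|_{t=0}=u_0,\qquad(\partial_du+\gamma u)|_{x_d=0}=g,\tag{1.1}
$$

where $\gamma\in\mathbb R$, $\kappa=\pm1$, and throughout $1<p<1+4/d$. The case $\kappa=1$ is focusing, and $\gamma=0$ is the Neumann problem. Put

$$
a=\frac2{p-1},\qquad \alpha=a-\frac d2=-s_c>0,\qquad s_*=s_c+1=1-\alpha .
$$

Let $(\zeta,\xi)$ be dual to $(t,x')$, and let $\mu=\zeta+|\xi|^2$. The boundary data belong to the space with norm

$$
\|g\|_{B^s}^2=\iint(1+|\xi|^2+|\mu|)^s(1+|\mu|)^{-1/2}|\hat g(\zeta,\xi)|^2\,d\zeta\,d\xi .
$$

This is the space $X^{0,(2s-1)/4}\cap X^{s,-1/4}$ of [HM2], which describes the Robin traces of linear $H^s$ solutions. For $d=1$ it is $H^{(2s-1)/4}(\mathbb R)$.

For $0\le s\le1$ and $(u_0,g)\in H^s(\Omega)\times B^s$ there is a unique maximal Strichartz solution $u\in C([0,T_{\max});H^s)$, depending continuously on the data (Proposition 3). We call (1.1) *globally well-posed in $H^s$* if $T_{\max}=\infty$ for all such data.

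### Previous results

On $\mathbb R^d$, every mass-subcritical equation is globally well-posed in $L^2$ [Ts]. A stated aim of the boundary value theory is to bring it into line with the Cauchy theory [BSZ]. The obstacle to a global theory is that mass flows through the boundary.

*Neumann and Robin data.* Local well-posedness is known on the half-line [BO, HM1, KO]. On the half-plane, Himonas and Mantzavinos [HM2] proved it for odd $p$ and $1<s<3/2$. There are further results on the half-line for regular data [BSWC] and for small decaying data [EKH]. I know of no large-data global result below the energy space.

*Dirichlet data.* Bona, Sun and Zhang [BSZ] proved global well-posedness for $d=1$ and $s\ge1$, with extra boundary regularity, and with $p\le3$ in the focusing case. The best results I know are those of Fan, Li and Liu [FLL]. For $s\ge1$ they reach the focusing range $p\le1+4/(d+1)$. They also give the first global results for $s<1$, all of which require $p\le2$. In $L^2$ they need $p\le\min(2,1+2/d)$, with $p<2$ if $d=2$.

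To my knowledge, no restriction of this kind has been shown to be necessary. No blow-up was known for a mass-subcritical equation with prescribed boundary data in a well-posedness class. The blow-up in [KaO] is caused by a nonlinear boundary condition.

### New results

The global theorem assumes

$$
p\le1+\frac6{d+2},\qquad\text{equivalently}\qquad 3a\ge d+2.\tag{1.2}
$$

**Theorem A (global existence).** *Let $\kappa=\pm1$ and assume (1.2).*

1. *If $\max(0,s_*)\le s\le1$, then (1.1) is globally well-posed in $H^s$.*
2. *If $0\le s<s_*$, $g\in B^s$ and $T_{\max}<\infty$, then for $t$ near $T_{\max}$,*
$$\|u(t)\|_2\gtrsim(T_{\max}-t)^{-\frac{\alpha}{2(s_*-s)}}.$$

Let $Q$ be the positive radial solution of $\Delta Q-Q+Q^p=0$ in $H^1(\mathbb R^d)$, and let

$$
X=\{f\in H^1(\Omega):\ |x|f\in L^2,\ f(-x',x_d)=f(x',x_d)\}.
$$

**Theorem B (blow-up).** *Let $\kappa=1$ and $0\le s<s_*$; condition (1.2) is not assumed. Fix $m>\max\big(\frac1{s_*},\frac1{2(s_*-s)}\big)$. For every $u_0\in X$, including $u_0=0$, and every sufficiently small $T>0$, there is $g\in B^s$, supported in $0\le t\le T$, for which $T_{\max}=T$. Moreover $u\in C([0,T);H^1)$, and for some real $\theta(t)$,*

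$$
e^{-i\theta(t)}\lambda^{-a}u(t,\cdot/\lambda)\to Q\ \text{ in }H^1(\Omega)\ \text{ as }t\uparrow T,\qquad \lambda=\Big(\frac{2m-1}{T-t}\Big)^m .
$$

*In particular $\|u(t)\|_2\approx(T-t)^{-\alpha m}$.*

**Corollary.** *Let $\kappa=1$, $\gamma\in\mathbb R$ and $0\le s\le1$. Under (1.2), problem (1.1) is globally well-posed in $H^s$ if and only if $s\ge s_c+1$. Together with Theorem B for the remaining powers, this gives the following.*

| Setting | Globally well-posed if and only if |
|---|---|
| $s=0$, any $d$, any $p<1+4/d$ | $p\le 1+\frac4{d+2}$ |
| half-line, $p=3$ | $s\ge\frac12$ |
| half-plane, $p\le\frac52$ | $s\ge2-\frac2{p-1}$ |
| $d\ge4$, any $p<1+4/d$ | $s\ge1+\frac d2-\frac2{p-1}$ |

**Remarks.**

1. For $s_*/2\le s<s_*$, Theorem B shows that the exponent in Theorem A(2) is optimal.
2. If $\gamma=0$ and $u_0=0$, the scaling $g\mapsto\epsilon^{a+1}g(\epsilon^2t,\epsilon x')$, $\epsilon<1$, multiplies $\|g\|_{B^s}$ by at most $\epsilon^\alpha$. Thus arbitrarily small Neumann data cause blow-up from rest.
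3. The data constructed satisfy $|g|\lesssim\lambda^{a-1}/(T-t)$. For $d=1$, $3<p<5$ and large $m$, they are bounded and tend to zero at the blow-up time.
4. I do not prove sufficiency of $s\ge s_*$ in three ranges: $3<p<5$ for $d=1$, $\frac52<p<3$ for $d=2$, and $\frac{11}5<p<\frac73$ for $d=3$. The defocusing problem below $s_*$ also remains open.

### Ideas

A solution of $L^2$ norm $R=N^\alpha$ has local existence time $N^{-2}$. Boundary data at frequency $N$ have $B^0$ norm $N^{-s}$, and their effects on successive time steps are square summable. Over $N^2$ steps they therefore add at most $N^{1-s}$ to the norm. This is at most $R$ exactly when $s\ge s_*$. Lower frequencies are absorbed into boundary layers whose widths depend on $R$. Estimating the mass after subtracting a linear solution is also the starting point of [FLL].

For blow-up, we place a soliton on the boundary and drive it at its own increasing frequency. This is autoresonance, known from formal and numerical studies of forced solitons [FS, Ki]. After a lens transformation, the concentration of the soliton appears as a uniform damping and a confining potential. Both have the right sign to make the process stable forward in time under a suitable feedback. We then record the boundary values produced by the feedback and use them as the datum $g$.

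## 2. Linear and local theory

Write $F(u)=|u|^{p-1}u$, and let $\|\cdot\|_\partial$ be the norm of $L^2(\partial\Omega)$. Let $H$ be the self-adjoint operator with form $\|\nabla f\|_2^2-\gamma\|f\|_\partial^2$ on $H^1(\Omega)$. Let $U(t)=e^{-itH}$, and let $\delta$ be surface measure on $\partial\Omega$. The weak form of (1.1) is

$$
iu_t=Hu+g\delta-\kappa F(u).\tag{2.1}
$$

Let $Y^b$ have norm $\|(1+|\mu|)^b\hat g\|_2$. Then $B^0=Y^{-1/4}$ and $\|g\|_{B^1}\approx\|g\|_{Y^{1/4}}+\|\nabla'g\|_{B^0}$.

**Lemma 1.** *Time cutoffs $1_I$ to intervals are uniformly bounded on $B^0$ and $B^1$. For $g\in B^0$, we have $\|1_Ig\|_{B^0}\to0$ as $|I|\to0$, and for disjoint intervals $I_j$,*

$$
\sum_j\|1_{I_j}g\|_{B^0}^2\lesssim\|g\|_{B^0}^2.\tag{2.2}
$$

*Proof.* The map $g\mapsto e^{-it\Delta'}g$ identifies $Y^b$ with $H^b(\mathbb R;L^2)$. On this space the cutoffs are uniformly bounded for $|b|<1/2$ [LM]. The second claim holds for $g\in L^2$ and follows by density.

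If the $h_j$ are supported in the disjoint intervals $I_j$, then for almost all $t,t'$,

$$
\Big\|\sum_j\big(h_j(t)-h_j(t')\big)\Big\|_2^2\le2\sum_j\|h_j(t)-h_j(t')\|_2^2,
$$

because at most two terms are nonzero. The Gagliardo formula for the $H^{1/4}$ norm gives $\|\sum1_{I_j}f_j\|_{H^{1/4}}^2\lesssim\sum\|f_j\|_{H^{1/4}}^2$. This is dual to (2.2). ∎

Let $r=p+1$ and $2/q=d(1/2-1/r)$, so that $2<r<q<\infty$. Put $S(I)=C(I;L^2)\cap L^q(I;L^r)$ and $S^1=\{u:u,\nabla u\in S\}$.

**Lemma 2.** *Let $I=[t_0,t_1]$ with $|I|\le1$, and let*

$$
u(t)=U(t-t_0)f-i\int_{t_0}^tU(t-t')(g\delta+h)(t')\,dt' .
$$

*This is defined first for $g\in L^2$, as an integral in $(H^1)^*$, and then by continuity. It satisfies*

$$
\|u\|_{S(I)}\lesssim\|f\|_2+\|1_Ig\|_{B^0}+\|h\|_{L^{q'}L^{r'}+L^1L^2},\tag{2.3}
$$

$$
\|u\|_{S^1(I)}\lesssim\|f\|_{H^1}+\|g\|_{B^1}+\|h\|_{L^{q'}W^{1,r'}}.\tag{2.4}
$$

*If $g=0$, then $\|u(t)\|_2^2=\|f\|_2^2+2\operatorname{Im}\int_{t_0}^t\int_\Omega h\bar u$.*

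*Proof.* Take $t_0=0$. The one-dimensional Robin operator has generalized eigenfunctions

$$
e_k(x)=\frac{k\cos kx-\gamma\sin kx}{\sqrt{k^2+\gamma^2}},\qquad k>0,
$$

and also the eigenfunction $e^{-\gamma x}$ if $\gamma>0$. The continuous part of its propagator has kernel

$$
\frac1{2\pi}\int_{\mathbb R}e^{-itk^2}\Big(e^{ik(x-y)}+\frac{k+i\gamma}{k-i\gamma}e^{ik(x+y)}\Big)dk .
$$

The fraction is the Fourier transform of a finite measure, so the kernel is $O(|t|^{-1/2})$. Hence $\|U(t)\|_{L^1\to L^\infty}\lesssim|t|^{-d/2}$ for $|t|\le1$. By [KT], this gives (2.3) when $g=0$. The mass identity is immediate for $h\in L^1L^2$ and extends by density.

Let $\tilde f(x',k)$ be the transform of $f$ with respect to the $e_k$. Apart from the eigenfunction term,

$$
e^{-it\Delta'}\big(U(t)f|_{\partial\Omega}\big)=c\int_0^\infty e^{-itk^2}e_k(0)\tilde f(x',k)\,dk .
$$

By Plancherel in the variable $k^2$, the part $k>1$ has $H^{1/4}(\mathbb R;L^2)$ norm $\lesssim\|f\|_2$. The part $k\le1$ and the eigenfunction term are bounded in $C^1(\mathbb R;L^2)$. Thus $\|\chi(t)U(t)f|_{\partial\Omega}\|_{Y^{1/4}}\lesssim\|f\|_2$ for $\chi\in C_c^\infty$.

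By duality, $z(t)=\int_0^tU(-t')g\delta\,dt'$ satisfies $\|z(t'')-z(t')\|_2\lesssim\|1_{[t',t'']}g\|_{B^0}$. By Lemma 1, $z$ is continuous and has 2-variation $\lesssim\|1_Ig\|_{B^0}$.

We now use the Koch–Tataru embedding $V^2_{rc}\subset U^q$, $q>2$ (see [HHK, §2]). It gives $z=\sum c_nz_n$ with $\sum|c_n|\lesssim\|1_Ig\|_{B^0}$, where each $z_n$ is a step function whose values $f_j$ satisfy $\sum_j\|f_j\|_2^q\le1$. Applying the homogeneous Strichartz estimate on each step proves (2.3).

For (2.4), tangential derivatives commute with all the operators involved. Let $\mathcal A=\partial_d+\gamma$, with domain $H^1$ in the normal variable. Then $\mathcal A^*\mathcal A-\gamma^2$ and $\mathcal A\mathcal A^*-\gamma^2$ are the Robin and Dirichlet realizations of $-\partial_d^2$. Hence $\mathcal AU(t)=U_D(t)\mathcal A$ on $H^1$, where $U_D$ is the Dirichlet group. This handles $f$ and $h$.

For the boundary term we may assume, by Lemma 1 and density, that $g\in C_c^\infty((0,t_1)\times\mathbb R^{d-1})$. Then $\mathcal Au$ is the smooth solution of the linear Dirichlet problem with boundary value $g$ and zero initial value. The Dirichlet boundary Strichartz estimate bounds the $S(I)$ norm of that solution by $C\|g\|_{Y^{1/4}}$. See [Ho, BSZ] for $d=1$ and [A] for $d\ge2$. ∎

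A *solution* of (1.1) is a function that lies in $S$ on compact time intervals and satisfies the Duhamel form of (2.1). On $[0,T]$ it depends only on $u_0$ and $1_{[0,T]}g$.

**Proposition 3.** *Let $(u_0,g)\in L^2\times B^0$. There is a unique maximal solution, with the following properties.*

1. *If $R\ge1$ and $\|u(t_0)\|_2+\|g\|_{B^0}\le2R$, then $u$ exists on $I=[t_0,t_0+cR^{-2/\alpha}]$, and $\|u\|_{S(I)}+\|F(u)\|_{L^{q'}(I;L^{r'})}\lesssim R$. In particular, if $T_{\max}<\infty$ then $\|u(t)\|_2\to\infty$ as $t\uparrow T_{\max}$.*
2. *If $0\le s\le1$, $(u_0,g)\in H^s\times B^s$ and $T<T_{\max}$, then the solution map is continuous from a neighbourhood of $(u_0,g)$ in $H^s\times B^s$ to $C([0,T];H^s)$.*

*Proof.* Hölder's inequality gives

$$
\|F(u)-F(v)\|_{L^{q'}L^{r'}}\lesssim|I|^{(p-1)\alpha/2}(\|u\|_S+\|v\|_S)^{p-1}\|u-v\|_S .
$$

With (2.3), the contraction argument of [Ts] gives uniqueness and (1). By iteration, the solution map is Lipschitz into $S([0,T])$ on a neighbourhood $\mathcal O$ of the data in $L^2\times B^0$. This proves (2) for $s=0$.

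Since $|\nabla F(u)|\lesssim|u|^{p-1}|\nabla u|$, estimate (2.4) bounds the Picard iterates in $S^1$ on the same intervals. Consequently

$$
\|u\|_{S^1([0,T])}\lesssim\|(u_0,g)\|_{H^1\times B^1}\quad\text{on }\mathcal O\cap(H^1\times B^1).\tag{2.5}
$$

For continuity when $s=1$, write

$$
\nabla\big(F(u_n)-F(u)\big)=F'(u_n)\nabla(u_n-u)+\big(F'(u_n)-F'(u)\big)\nabla u .
$$

The first term is absorbed on each short interval. The second tends to $0$ in $L^{q'}L^{r'}$, because $u_n\to u$ in $L^qL^r$.

For $0<s<1$ we use Tartar's nonlinear interpolation argument [Ta]. Let $K$ denote the $K$-functional between the spaces with $s=0$ and $s=1$. Let $\mathbf d$ be near $(u_0,g)$ in $H^s\times B^s$. Since $K(h,\mathbf d)\lesssim h^s$, for small $h$ the regular part of an almost optimal splitting of $\mathbf d$ lies in $\mathcal O$. The Lipschitz bound and (2.5) then give

$$
\sup_{t\le T}K(h,u_{\mathbf d}(t))\lesssim K(h,\mathbf d).
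$$

Therefore $\int_0^{h_1}h^{-2s-1}K(h,u_{\mathbf d}(t))^2\,dh\to0$ as $h_1\to0$, uniformly in $t$ and along convergent sequences of data. Together with continuity in $L^2$, this gives continuity in $H^s$, both in $t$ and in the data. ∎

## 3. Proof of Theorem A

The spaces are nested, so we may assume $0\le s\le\max(0,s_*)$. Constants in this section may depend on $\|g\|_{B^s}$. For large $R$, put

$$
N=R^{1/\alpha},\qquad
\Gamma=\begin{cases}(\log R)^{1/2}&\text{if } s=\max(0,s_*),\\ N^{s_*-s}&\text{if }s<s_*.\end{cases}
$$

**Proposition 4 (doubling time).** *Assume (1.2), and let $R$ be large. Suppose that $\|u(t)\|_2\le R$ on $J=[t_-,t_+]$, that $\|u(t_-)\|_2=R/2$, and that $\|u(t_+)\|_2=R$. Then $|J|\gtrsim\Gamma^{-2}$.*

This implies Theorem A. Suppose $T_{\max}<\infty$, so that $\|u(t)\|_2\to\infty$. In case (1), the first times at which the norm reaches $2^{j-1}$ and $2^j$ differ by at least $c/j$. This is impossible, since $\sum1/j=\infty$. In case (2), take $t_-=t$ and $R=2\|u(t)\|_2$ to get $T_{\max}-t\gtrsim R^{-2(s_*-s)/\alpha}$.

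*Proof of Proposition 4.* Let $L=|J|+N^{-2}$. Divide $J$ into $O(N^2L)$ intervals $I_j=[t_j,t_{j+1}]$ of length at most $cN^{-2}$. Proposition 3(1) applies on each of them.

**Step 1: removing the low frequencies.** We construct a function $V$, smooth in $t$ with values in every $H^n(\Omega)$. We require that $V$, $g^\sharp=g-(\partial_d+\gamma)V|_{\partial\Omega}$ and $f=(i\partial_t+\Delta)V$ satisfy

$$
\|g^\sharp\|_{B^0}\lesssim\min(1,\Gamma R/N),\qquad\|f\|_{L^2_{t,x}}\lesssim\Gamma R,\qquad\|V\|_{L^\infty L^2}\lesssim(\log R)^{1/2},\tag{3.1}
$$

$$
\int_J\int_\Omega|u|^p|V|\lesssim\Gamma R^2L^{1/2}.\tag{3.2}
$$

If $s_*\le0$, then $N\le R$, and $V=0$ works.

Suppose $s_*>0$. For $k=1,2,4,\dots$, let $g_k$ be the Fourier restriction of $g$ to $k^2\le1+|\xi|^2+|\mu|<4k^2$. Put $c_k=k^{s_*}\|g_k\|_{B^0}\approx k^{s_*-s}\|g_k\|_{B^s}$. Then

$$
\sum_{k\le N}c_k\lesssim\Gamma,\qquad\|g_k\|_{L^2_{t,x'}}\lesssim k^{\alpha-1/2}c_k .
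$$

Define

$$
V=\sum_{k\le N}V_k,\qquad V_k=\frac{e^{-n_kx_d}}{\gamma-n_k}\,g_k,\qquad n_k=k(N/k)^{2\alpha}.
$$

Here $n_k\ge k$, and $n_k\ge N^{\min(1,2\alpha)}>2|\gamma|$ for large $R$. We have $g^\sharp=\sum_{k>N}g_k$, so $\|g^\sharp\|_{B^0}\lesssim N^{-s}\le\Gamma N^{-s_*}=\Gamma R/N$. Bernstein's inequality gives

$$
\|(i\partial_t+\Delta)V_k\|_{L^2_{t,x}}\lesssim n_k^{1/2}k^{\alpha-1/2}c_k=Rc_k,
$$

$$
\|V_k\|_{L^\infty L^2}\lesssim n_k^{-3/2}k^{\alpha+1/2}c_k\le\|g_k\|_{B^0}.
$$

Summing in $k$ proves (3.1). For (3.2) there are two cases.

*Case $p<2$.* Let $\varrho=2/(2-p)$, so that $1/2-1/\varrho=1/a$. Bernstein's inequality in $x'$ gives

$$
\|V_k\|_{L^2L^\varrho}\lesssim k^{-1-1/\varrho}\,k^{(d-1)/a}\,k^{\alpha-1/2}c_k=k^{\alpha(2-p)}c_k\le R^{2-p}c_k .
$$

Since $\int_\Omega|u|^p|V|\le R^p\|V\|_\varrho$, estimate (3.2) follows.

*Case $p\ge2$.* Bernstein's inequality and (1.2) give

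$$
\|V_k\|_{L^2L^\infty}\lesssim n_k^{-1}k^{(d-1)/2}k^{\alpha-1/2}c_k=N^{a-2}(N/k)^{d+2-3a}c_k\le N^{a-2}c_k .
$$

By interpolation, $S\subset L^{\tilde q}L^p$ with $1/\tilde q=d(p-2)/(4p)$. Condition (1.2) implies $d(p-2)\le2$, so $\tilde q\ge2p$. Hölder's inequality in time yields

$$
\int_{I_j}\|u\|_p^{2p}\,dt\lesssim N^{-2+d(p-2)}R^{2p}=N^{-2}\big(R^2N^{2-a}\big)^2 .
$$

Sum in $j$ and apply Cauchy–Schwarz in time to obtain (3.2).

**Step 2: the mass increments.** The function $w=u-V$ solves

$$
iw_t=Hw+g^\sharp\delta-\kappa F(u)-f .
$$

On $I_j$ write $w=y_j+v_j$, where $v_j=-i\int_{t_j}^tU(t-t')g^\sharp\delta\,dt'$. By Lemmas 1 and 2,

$$
\|v_j\|_{S(I_j)}\lesssim b_j:=\|1_{I_j}g^\sharp\|_{B^0}\lesssim1,\qquad \|y_j\|_{L^\infty(I_j;L^2)}\lesssim R .
$$

The mass identity of Lemma 2 applies to $y_j$. Since $F(u)\bar u$ is real,

$$
\operatorname{Im}\big(F(u)\bar y_j\big)=-\operatorname{Im}\big(F(u)(\bar V+\bar v_j)\big).
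$$

Using $\|F(u)\|_{L^{q'}(I_j;L^{r'})}\lesssim R$, we obtain

$$
\|w(t_{j+1})\|_2^2-\|w(t_j)\|_2^2\lesssim Rb_j+\int_{I_j}\int_\Omega|u|^p|V|+R\int_{I_j}\|f\|_2\,dt .
$$

By (2.2) and Cauchy–Schwarz,

$$
\sum_jb_j\lesssim NL^{1/2}\|g^\sharp\|_{B^0}\lesssim\Gamma RL^{1/2}.
$$

Now sum the increments. The left side telescopes to $(\frac34+o(1))R^2$, by the last bound in (3.1). The right side is $\lesssim\Gamma R^2L^{1/2}$, by (3.1) and (3.2). Hence $L\gtrsim\Gamma^{-2}$. Since $\Gamma=o(N)$, we conclude that $|J|\gtrsim\Gamma^{-2}$. ∎

## 4. Proof of Theorem B

Now $\kappa=1$ and $0<\alpha<1$. Replacing $s$ by $\max(s,s_*/2)$ does not change the condition on $m$, so we assume $s\ge s_*/2$. Set $\beta=m/(2m-1)$. Then

$$
\tfrac12<\beta<1,\qquad2\beta(s+\alpha)<1,\qquad1-2s\le\alpha.\tag{4.1}
$$

We use the real pairing $\langle f,h\rangle=\operatorname{Re}\int_\Omega f\bar h$, and write $\Phi(w)=|w|^{p+1}/(p+1)$. The functional $\int\Phi$ is $C^2$ on $L^{p+1}$, and hence on $H^1$.

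### 4.1. The lens transformation

Define $\tau\in[\tau_0,\infty)$ by $T-t=\tau^{1-2\beta}/(2\beta-1)$, where $\tau_0$ corresponds to $t=0$. Thus small $T$ means large $\tau_0$. Then $\lambda=\tau^\beta$ and $d\tau/dt=\lambda^2$. Put

$$
b=\frac\beta\tau,\qquad\nu=\alpha b,\qquad\omega^2=-\frac{b_\tau+b^2}4=\frac{\beta(1-\beta)}{4\tau^2},\qquad\eta=\frac\gamma\lambda .
$$

These coefficients satisfy

$$
\nu+\omega+|\eta|\lesssim\lambda^{-1},\qquad(\omega^2)_\tau\le0,\qquad|\nu_\tau|+|\eta_\tau|\lesssim\nu/\lambda.\tag{4.2}
$$

With $y=\lambda x$, set

$$
u=\lambda^ae^{-ib|y|^2/4}w(\tau,y),\qquad g=\lambda^{a+1}e^{-ib|y'|^2/4}G(\tau,y').\tag{4.3}
$$

Direct substitution turns (1.1) into

$$
iw_\tau+\Delta w-\omega^2|y|^2w+F(w)+i\nu w=0,\qquad(\partial_d+\eta)w|_{\partial\Omega}=G .
$$

In weak form,

$$
w_\tau=-i\big(E_\tau'(w)+G\delta\big)-\nu w,\tag{4.4}
$$

where

$$
E_\tau(w)=\tfrac12\|\nabla w\|_2^2+\tfrac12\omega^2\|yw\|_2^2-\tfrac12\eta\|w\|_\partial^2-\int_\Omega\Phi(w).
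$$

The weak forms (2.1) and (4.4) correspond to each other because $y$ is tangent to $\partial\Omega$. We measure functions in the norm

$$
\|f\|_\tau^2=\|f\|_{H^1}^2+\omega^2\|yf\|_2^2 .
$$

Since $u_0\in X$ and $b\lambda\lesssim1$, the initial value satisfies

$$
\|w(\tau_0)\|_{\tau_0}\lesssim\lambda(\tau_0)^{-\alpha}.\tag{4.5}
$$

**Galerkin approximation.** In §4.2 and §4.3 we solve equations in $X^*$ as follows. Choose increasing finite-dimensional complex subspaces $X_n\subset X$ with dense union. Let them contain the initial value, $Q$, and $\Lambda Q=aQ+y\cdot\nabla Q$. Let $P_n:X^*\to X_n$ be the $L^2$ projection. We solve the projected ordinary differential equation, for which the energy computations below are exact, and prove bounds independent of $n$.

On compact $\tau$-intervals the approximations are then bounded in $X$. Their pairings with any fixed element of $\bigcup X_n$ are uniformly Lipschitz in $\tau$. Hence a subsequence converges weakly in $X$ for every $\tau$.

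The space $X$ embeds compactly in $L^2\cap L^{p+1}$, and its trace map into $L^2(\partial\Omega)$ is compact. So every term of the tested equation converges pointwise and boundedly, including the feedback coefficients $\rho,\sigma$ of §4.3. The limit solves the equation, is continuous in $L^2$, and inherits the bounds.

### 4.2. Placing a soliton on the boundary

**Proposition 5.** *Given $D_1>0$, there is $\ell>0$ such that the following holds for all large $\tau_0$. On $[\tau_0,\tau_1]$, where $\tau_1=\tau_0+\ell$, equation (4.4) has a solution $w\in L^\infty X$ with the given initial value, for some $G$ that is smooth in $\tau$ and Schwartz in $y'$. This solution satisfies $\|w(\tau_1)-Q\|_{\tau_1}\le D_1$.*

*Proof.* For $0<\vartheta<1$, consider

$$
W(\tau,y)=Q\big(y',\,y_d+2\vartheta(\tau_1-\tau)\big)\,e^{i\vartheta y_d+i(1-\vartheta^2)(\tau-\tau_1)} .
$$

It solves $iW_\tau+\Delta W+F(W)=0$. Its centre reaches $\partial\Omega$ from outside at time $\tau_1$. Since $|\nabla Q|\lesssim Q\lesssim e^{-|y|}$, for $y\in\Omega$ and $\tau\le\tau_1$ we have

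$$
|W_\tau|+|\nabla W|\lesssim|W|\lesssim e^{-|y|/2}e^{-\vartheta(\tau_1-\tau)}.\tag{4.6}
$$

Take $G=(\partial_d+\eta)W|_{\partial\Omega}$ and $w=W+z$. Then (4.4) becomes $z_\tau=-i\mathcal E'(z)-\nu z$, where

$$
\mathcal E(z)=E_\tau(W+z)-E_\tau(W)-\langle E_\tau'(W),z\rangle+\langle f,z\rangle,\qquad f=(\omega^2|y|^2-i\nu)W .
$$

By (4.6), $\|f\|_2+\|f_\tau\|_2\lesssim\nu$.

We work with the Galerkin solutions for as long as $\|z\|_\tau\le1$. We have $\frac d{d\tau}\mathcal E=\partial_\tau\mathcal E-\nu\langle\mathcal E'(z),z\rangle$. Using (4.2),

$$
\frac{d\mathcal E}{d\tau}\le\int|F(W+z)-F(W)-F'(W)z|\,|W_\tau|+C\nu,
$$

$$
\frac d{d\tau}\|z\|_2^2\le2\int\big||W+z|^{p-1}-|W|^{p-1}\big|\,|W|\,|z|+C\nu .
$$

Both integrands are $\lesssim|W|^{p-1}|z|^2$ where $|z|\le|W|/2$. Elsewhere they are $\lesssim|W||z|^p$. If $p\le2$, the latter is again $\lesssim|W|^{p-1}|z|^2$ on that set. If $p>2$, its integral is $\lesssim\|W\|_\infty\|z\|_\tau^2$ by Sobolev embedding. Hence both right sides are at most

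$$
Ce^{-\vartheta\min(1,p-1)(\tau_1-\tau)}\|z\|_\tau^2+C/\tau_0 .
$$

The coefficient of $\|z\|_\tau^2$ has integral $O(1/\vartheta)$, *independently of $\ell$*.

The nonlinear part of $\mathcal E$ is $O(\|z\|_2^2+\|z\|_{p+1}^{p+1})$. So by the Gagliardo–Nirenberg inequality, for a large fixed $C_1$,

$$
\mathcal E+C_1\big(\|z\|_2^2+\tau_0^{-1}\big)\approx\|z\|_\tau^2+\tau_0^{-1}.
$$

Gronwall's inequality, (4.5) and (4.6) now give

$$
\|z(\tau)\|_\tau^2\le C_\vartheta\Big(e^{-2\vartheta\ell}+\lambda(\tau_0)^{-2\alpha}+\frac{1+\ell}{\tau_0}\Big).
$$

Choose $\vartheta$ so small that $\|(e^{i\vartheta y_d}-1)Q\|_{\tau}\le D_1/2$ for all $\tau\ge1$. Then choose $\ell$ large, and finally $\tau_0$ large, so that the last bound is less than $\min(1,D_1^2)/4$. This closes the bootstrap and proves the proposition. ∎

### 4.3. Pumping the soliton

Fix a real even $\varphi\in C_c^\infty(\mathbb R^{d-1})$ with $\int_{\partial\Omega}\varphi Q=\|Q\|_2^2$. For $d=1$, $\varphi$ is a constant. Norms of $Q$ are taken over $\Omega$.

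**Proposition 6.** *There is $D_1>0$ with the following property. If $\tau_1$ is large, $w(\tau_1)\in X$ and $\|w(\tau_1)-Q\|_{\tau_1}\le D_1$, then (4.4) has a solution $w=e^{i\theta}v$ on $[\tau_1,\infty)$ with*

$$
G=i\nu\rho e^{i\theta}\varphi,\qquad\theta_\tau=1+\sigma .
$$

*Here $\rho$ and $\sigma$ are real functions of $\tau$, $\rho$ is Lipschitz, and*

$$
\|v-Q\|_\tau+|\sigma|\lesssim\lambda^{-\alpha/2},\qquad|\rho|\le2,\qquad|\rho_\tau|\lesssim1/\tau.\tag{4.7}
$$

*The constants in (4.7) may depend on $\tau_1$.*

*Proof.* Write $v=Q+\varepsilon$, and set

$$
D=\|\varepsilon\|_\tau,\qquad M=\tfrac12\big(\|v\|_2^2-\|Q\|_2^2\big)=\langle\varepsilon,Q\rangle+\tfrac12\|\varepsilon\|_2^2,
$$

$$
\mathcal S_\tau(v)=E_\tau(v)+\tfrac12\|v\|_2^2 .
$$

Let $\mathcal S_\infty$ be the last functional with $\omega=\eta=0$. Then $\mathcal S_\infty'(Q)=0$. The Hessian $\mathcal L=\mathcal S_\infty''(Q)$ acts as $L_+=-\Delta+1-pQ^{p-1}$ on real parts and as $L_-=-\Delta+1-Q^{p-1}$ on imaginary parts. Also

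$$
L_+\Lambda Q=-2Q,\qquad\langle Q,\Lambda Q\rangle=\alpha\|Q\|_2^2>0 .
$$

We use the classical coercivity properties on $\mathbb R^d$ for $p<1+4/d$ [W, Kw, CGNT]. The operator $L_+$ is $H^1$-coercive on $\{Q,\nabla Q\}^\perp$. The operator $L_-$ is $H^1$-coercive on $\{Q\}^\perp$, and $L_-Q=0$. The even reflection of an element of $X$ is orthogonal to $\nabla Q$. Therefore

$$
\langle\mathcal L\varepsilon,\varepsilon\rangle\ge c\|\varepsilon\|_{H^1}^2-C\langle\varepsilon,Q\rangle^2\qquad\text{if }\varepsilon\in X,\ \langle\varepsilon,i\Lambda Q\rangle=0.\tag{4.8}
$$

**The feedback.** For a large constant $A$, chosen below, define

$$
\rho=1-\frac{AM}{\|Q\|_2^2},\qquad\sigma=-\frac{\langle\mathcal S_\tau'(v),\Lambda Q\rangle}{\langle v,\Lambda Q\rangle},\qquad h=\rho\varphi\delta-Q .
$$

Equation (4.4) is then equivalent to

$$
v_\tau=-i\big(\mathcal S_\tau'(v)+i\nu h\big)-i\sigma v-\nu\varepsilon.\tag{4.9}
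$$

In the Galerkin system only the first term needs the projection $P_n$, since $v,\varepsilon\in X_n$.

Take $\theta(\tau_1)=\arg\int_\Omega w(\tau_1)\Lambda Q$. Then $D(\tau_1)\lesssim D_1$, and $\langle v,i\Lambda Q\rangle=0$ at $\tau_1$. Since $h$ is real, the choice of $\sigma$ gives

$$
\frac d{d\tau}\langle v,i\Lambda Q\rangle=-\nu\langle v,i\Lambda Q\rangle .
$$

So the orthogonality condition in (4.8) persists.

We work for as long as $D\le D_0$. The constant $D_0$ is chosen after $A$, and is small enough that $|\rho|\le2$ and $\langle v,\Lambda Q\rangle\ge\frac\alpha2\|Q\|_2^2$. Below, $o(\cdot)$ refers to $D\to0$, uniformly in $\tau$ and $n$. The terms $o(\cdot)$ and $O(\lambda^{-1})$ may depend on $A$. The other constants do not, until $A$ is fixed.

**Mass and frequency.** The normalization of $\varphi$ gives

$$
\langle h,v\rangle=-AM+O(D).\tag{4.10}
$$

By gauge invariance, $\langle\mathcal S_\tau'(v),iv\rangle=0$. Pairing (4.9) with $v$ therefore gives

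$$
M_\tau=\nu\langle h,v\rangle-\nu\langle\varepsilon,v\rangle=\nu\big(-AM+O(D)\big).\tag{4.11}
$$

Since $\langle\mathcal S_\tau'(v),\Lambda Q\rangle=-2\langle\varepsilon,Q\rangle+o(D)+O(\lambda^{-1})$, we have

$$
|\sigma|\le C|M|+o(D)+O(\lambda^{-1}).\tag{4.12}
$$

Combining this with (4.10) gives, for a fixed constant $C_0$,

$$
|\sigma\langle h,v\rangle|\le C_0AM^2+C|M|D+o(D^2)+O(\lambda^{-1}).\tag{4.13}
$$

**The Lyapunov functional.** By (4.8), we can fix $K\ge C_0$ and $c_0>0$, independent of $A$, such that for small $D$,

$$
\mathcal Q:=\langle\mathcal L\varepsilon,\varepsilon\rangle+\omega^2\|y\varepsilon\|_2^2+2KM^2\ge4c_0D^2 .
$$

Define

$$
\mathcal F=\mathcal S_\tau(v)-\mathcal S_\infty(Q)+\nu\langle ih,v\rangle+KM^2 .
$$

Taylor expansion and (4.2) give

$$
\mathcal F=\tfrac12\mathcal Q+o(D^2)+O(\lambda^{-1}),\tag{4.14}
$$

$$
\langle\mathcal S_\tau'(v),\varepsilon\rangle=\mathcal Q-2KM^2+o(D^2)+O(\lambda^{-1}).\tag{4.15}
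$$

Pairing (4.9) with $\mathcal S_\tau'(v)+i\nu h$ yields the exact identity

$$
\begin{aligned}
\frac{d\mathcal F}{d\tau}={}&(\partial_\tau\mathcal S_\tau)(v)+\langle i(\nu h)_\tau,v\rangle-\nu^2\langle ih,\varepsilon\rangle\\
&-\nu\langle\mathcal S_\tau'(v),\varepsilon\rangle-\nu\sigma\langle h,v\rangle+2KMM_\tau .
\end{aligned}
$$

By (4.2) and (4.11), the first line is at most $\nu\,O(\lambda^{-1})$. Here we use the sign $(\omega^2)_\tau\le0$. For the second line we use (4.11), (4.13), (4.15) and $K\ge C_0$. The result is

$$
\frac1\nu\frac{d\mathcal F}{d\tau}\le-\mathcal Q-K(A-2)M^2+C_K|M|D+o(D^2)+O(\lambda^{-1}).
$$

Choose $A$ so large that $C_K|M|D\le c_0D^2+K(A-2)M^2$. By (4.14),

$$
-\mathcal Q\le-\mathcal F-2c_0D^2+o(D^2)+O(\lambda^{-1}).
$$

Finally, choose $D_0$ small enough to absorb the $o(D^2)$ terms. We obtain

$$
\frac{d\mathcal F}{d\tau}\le-\nu\mathcal F+\frac{C\nu}\lambda,\qquad c_0D^2-\frac C\lambda\le\mathcal F\le CD^2+\frac C\lambda .
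$$

Let $\lambda_1=\lambda(\tau_1)$. We have $(\lambda^\alpha)_\tau=\nu\lambda^\alpha$. Since $\alpha<1$, we also have $\int_{\tau_1}^\infty\nu\lambda^{\alpha-1}d\tau\lesssim\lambda_1^{\alpha-1}$. Integrating the differential inequality gives

$$
D(\tau)^2\le C(\lambda_1/\lambda)^\alpha\big(D_1^2+\lambda_1^{-1}\big).
$$

For small $D_1$ and large $\tau_1$, the right side is less than $D_0^2/2$. So the Galerkin solutions are global and obey this bound. With (4.11) and (4.12) it gives (4.7), and we pass to the limit. ∎

### 4.4. The boundary datum belongs to $B^s$

Concatenate the solutions of Propositions 5 and 6, and define $u$ and $g$ on $[0,T)$ by (4.3). For $T'<T$, the function $1_{[0,T']}g$ is piecewise Lipschitz in $t$ with values in $H^1(\mathbb R^{d-1})$. By Lemma 1 it belongs to $B^1$.

Choose $\chi\in C_c^\infty((\frac12,2))$ with $\sum_j\chi(2^{-j}\tau)=1$, and put $g_j=\chi(2^{-j}\tau)g$. It suffices to show that $\sum_j\|g_j\|_{B^s}<\infty$ over large $j$. The sum of all the $g_j$ then defines an element of $B^s$, supported in $[0,T]$, that agrees with $g$ for $t<T$.

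Let $\lambda_j=2^{j\beta}$, and write $g_j(t,x')=\lambda_j^{a+1}G_j(\lambda_j^2t,\lambda_jx')$. By scaling, $\|g_j\|_{B^s}^2=\lambda_j^{2(s+\alpha)}\mathcal I_j$, where

$$
\mathcal I_j=\iint(\lambda_j^{-2}+|\xi|^2+|\mu|)^s(\lambda_j^{-2}+|\mu|)^{-1/2}|\hat G_j|^2\,d\zeta\,d\xi .
$$

We claim that

$$
\mathcal I_j\lesssim j\,2^{-j}.\tag{4.16}
$$

Since $2\beta(s+\alpha)<1$, this gives the required summability.

Denote the arguments of $G_j$ by $(t,x')$ again. Put $l=\lambda/\lambda_j$. On the support of $G_j$ we have $l\approx1$, $d\tau/dt=l^2$ and $\theta_t=l^2(1+\sigma)$. Moreover $G_j=e^{i\theta}\psi_j$, where

$$
\psi_j=i\,l^{a+1}\nu\rho\,\chi(2^{-j}\tau)\,e^{-ibl^2|x'|^2/4}\varphi(lx').
$$

This is supported in a fixed ball in $x'$ and in a time interval of length $O(2^j)$. By (4.7), for each $k$,

$$
|\nabla'^k\psi_j|\lesssim2^{-j},\qquad|\partial_t\nabla'^k\psi_j|\lesssim2^{-2j}.
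$$

In particular,

$$
\|G_j\|_{H^1_tH^k_{x'}}^2\lesssim_k2^{-j}.\tag{4.17}
$$

*Case $d\ge2$.* Compact support in $x'$ gives

$$
|\hat G_j(\zeta,\xi)|\lesssim_k\langle\xi\rangle^{-k}\|\widetilde G_j(\zeta,\cdot)\|_{H^k},
$$

where $\widetilde G_j$ is the Fourier transform in $t$ only. The first weight in $\mathcal I_j$ is $\lesssim\langle\xi\rangle^2\langle\zeta\rangle$. With $r_0=\sqrt{\max(-\zeta,0)}$, we have $|\mu|\ge(|\xi|-r_0)^2$. So for large $k$, uniformly in $\zeta$,

$$
\int\frac{\langle\xi\rangle^{2-2k}\,d\xi}{(\lambda_j^{-2}+|\mu|)^{1/2}}\lesssim\int_0^\infty\frac{\langle r\rangle^{-2}\,dr}{\lambda_j^{-1}+|r-r_0|}\lesssim j .
$$

Integrating in $\zeta$ and using (4.17) proves (4.16).

*Case $d=1$.* The weight is $(\lambda_j^{-2}+|\zeta|)^{s-1/2}$. Estimate (4.17) suffices unless $s<1/2$ and $|\zeta|\le1$. In that region we use the oscillation of $e^{i\theta}$.

Put $\Psi=-il^{-2}G_j$ and $\Xi=G_j-\partial_t\Psi$. Then $\Xi=-\sigma G_j+O(2^{-2j})$ on the support of $\chi(2^{-j}\tau)$, and $\Xi=0$ elsewhere. By (4.7),

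$$
\|\Psi\|_2^2\lesssim2^{-j},\qquad\|\Xi\|_2^2\lesssim\lambda_j^{-\alpha}2^{-j}.
$$

Since $\hat G_j=i\zeta\hat\Psi+\hat\Xi$, the region contributes at most

$$
C\|\Psi\|_2^2+C\lambda_j^{1-2s}\|\Xi\|_2^2\lesssim2^{-j}\big(1+\lambda_j^{1-2s-\alpha}\big)\lesssim2^{-j},
$$

by (4.1). This proves (4.16).

### 4.5. Conclusion

The function $u$ lies in $L^\infty_{\rm loc}([0,T);H^1)$, has initial value $u_0$, and solves (2.1) weakly. Every term is even in $x'$, so the equation holds against all test functions, not only even ones. Hence $u_t\in L^\infty_{\rm loc}([0,T);(H^1)^*)$, and Duhamel's formula holds. Since $H^1\subset L^r$, we have $u\in S([0,T'])$ for every $T'<T$.

By uniqueness, $u$ is the solution of Proposition 3 with the data $(u_0,g)$, where $g\in B^s$ is now a fixed datum. Because $1_{[0,T']}g\in B^1$, Proposition 3(2) gives $u\in C([0,T);H^1)$.

Finally, $b\approx\omega$ and $\|v-Q\|_\tau\to0$. Therefore

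$$
e^{-i\theta}\lambda^{-a}u(t,\cdot/\lambda)=e^{-ib|y|^2/4}v\longrightarrow Q\quad\text{in }H^1(\Omega).
$$

In particular, $\|u(t)\|_2=\lambda^\alpha(\|Q\|_2+o(1))\to\infty$, so $T_{\max}=T$. ∎
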